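\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbA}{\mathbb{A}}

\begin{document}

\begin{abstract}
  Satriano and Staal showed that Galois closures of square-zero
  algebras lie only on elementary components of Hilbert schemes of
  points, apart from an explicit list of exceptions. We give a short
  proof of their theorem. For closures with at least four tensor
  factors, it rests on one ring homomorphism, which splits off two of
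  the factors, and it treats even and odd numbers of factors together.
  We also show that all of the exceptions are smoothable, and we
  correct one boundary case of the original statement.
\end{abstract}

\title[Galois closures and elementary components]{A short proof that Galois closures lie on elementary components of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

The Hilbert scheme of points $\hilb^d(\bbA^N)$ is irreducible for
$N\leq2$ \cite{Fogarty}, but is reducible for $N\geq3$ and large $d$
\cite{Iarrobino}. An irreducible component is called
\emph{\bfseries elementary} if each subscheme that it parametrizes is
supported at one point. Iarrobino and Emsalem \cite{IE} found the first
non-trivial examples. Further families appear in
\cite{Shafarevich,Huibregtse,Jelisiejew,SS23}, and \cite{Problems}
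surveys the subject.

This paper concerns the family that Satriano and Staal \cite{SS24}
obtained from the \emph{\bfseries Galois closure} $G(A/\kk)$ of Bhargava
and Satriano \cite{BS}. As in \cite{SS24}, the field $\kk$ is
algebraically closed of characteristic $0$. Let $V$ be a vector space
of dimension $m\geq1$, and let
\[
A_m:=\kk\oplus V,\qquad V^2=0.
\]
For $n\geq1$, the \emph{\bfseries higher Galois closure} of $A_m$ is
\begin{equation}\label{eqn:G}
G^{(n)}(A_m)=A_m^{\otimes n}/(x_1+\dots+x_n\mid x\in V),
\end{equation}
where $x_j$ is the copy of $x$ in the $j$th tensor factor. Write
$d(n,m)$ for its dimension. Eliminating the last copy of $V$ makes it a
point of $\hilb^{d(n,m)}(\bbA^{m(n-1)})$. The choice $m=n-1$ recovers
$G(A_{n-1}/\kk)$, see \S\ref{sub:gcs}, and we put $d(n):=d(n,n-1)$. Our
purpose is to give a simpler proof of the main theorem of \cite{SS24}.

\begin{theorem}[Satriano--Staal]\label{thm:main}
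  For $n\geq4$, all irreducible components of
  $\hilb^{d(n)}(\bbA^{(n-1)^2})$ passing through $G(A_{n-1}/\kk)$ are
  elementary.
\end{theorem}

We prove it in its general form, \cite[Theorem 1.2]{SS24}. The notion
of trivial negative tangents is recalled in \S\ref{sub:tnt}.

\begin{theorem}\label{thm:higher}
  Suppose that
  \begin{enumerate}
  \item\label{case1} $n=1$, or
  \item\label{case3} $n=3$ and $m\geq3$, or
  \item\label{case4} $n\geq4$ and $m\geq2$.
  \end{enumerate}
  Then $G^{(n)}(A_m)$ has trivial negative tangents, and all irreducible
  components of $\hilb^{d(n,m)}(\bbA^{m(n-1)})$ passing through it are
  elementary. For every other pair $(n,m)$, the algebra $G^{(n)}(A_m)$
  is smoothable and does not have trivial negative tangents.
\end{theorem}

\begin{remark}\label{rmk:correction}
  The list in \cite[Theorem 1.2]{SS24} also includes $(n,m)=(2,1)$.
  This pair has to be removed. Indeed,
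  $G^{(2)}(A_1)\simeq\kk[t]/(t^2)$ has the tangent $t^2\mapsto1$ of
  degree $-2$, and the only component of $\hilb^2(\bbA^1)$ is not
  elementary.
\end{remark}

Let us compare the two proofs. In case \ref{case4}, the argument of
\cite[\S4]{SS24} begins with a coordinate computation in degree two.
For even $n$, it then expands a long syzygy, separates it by
multidegree, and evaluates the pieces in two auxiliary rings. For odd
$n$, it descends tangent vectors to $G^{(n-1)}(A_m)$, and then uses
another syzygy and a third auxiliary ring.

We replace these steps by the use of a single homomorphism
\[
\pi\colon G^{(n)}(A_m)\longrightarrow G^{(n-2)}(A_m)\otimes A_m.
\]
The long syzygy is left in factored form, so that only two of its
terms need to be examined. After applying $\pi$, both it and the
relation in degree two become equalities of pure tensors, from which
the constraints on a tangent vector can be read off. The same map gives
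the one non-vanishing statement that we need, by induction. The proof
of Theorem \ref{thm:main} uses only Section \ref{sec:prelim},
\S\ref{sub:reduction}, and \S\ref{sub:ngeq4}.

Several ingredients are taken from \cite[\S4]{SS24}: the use of
Jelisiejew's criterion, the intermediate goal \eqref{eqn:goal}, the
syzygy \eqref{eqn:short}, polarization with $x\pm y$, and the idea of
building syzygies from products of differences. The map $\pi$ is
suggested by the substitutions made in the auxiliary rings there. No
result of \cite{SS24} is assumed.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Review of negative tangents}
\label{sub:tnt}

Let $B=R/I$ be a finite-dimensional graded quotient of a standard
graded polynomial ring $R$. The graded module $T^1(B/\kk,B)$ is the
cokernel of the restriction map $\Der_\kk(R,B)\to\Hom_R(I,B)$, and it
does not depend on the presentation \cite[\S3]{Hartshorne}. One says
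that $B$ has \emph{\bfseries trivial negative tangents} if
$T^1(B/\kk,B)_{<0}=0$. By a \emph{\bfseries tangent} we mean a
homogeneous $R$-linear map $\varphi\colon I\to B$. The condition then
says that the partial derivatives span all tangents of negative degree
over $\kk$.

\begin{theorem}[{\cite[Theorem 1.2]{Jelisiejew}}]\label{thm:J}
  If $B$ has trivial negative tangents, then all irreducible components
  of the Hilbert scheme of points of $\operatorname{Spec}R$ passing
  through $B$ are elementary.
\end{theorem}

\subsection{A presentation of the Galois closures}
\label{sub:gcs}

The Galois closure of an $n$-dimensional algebra $A$ is the quotient of
$A^{\otimes n}$ obtained by equating, for each $a\in A$, the
coefficients of $\prod_j(T-a_j)$ with those of the characteristic
polynomial of $a$ \cite{BS}. Take $A=A_{n-1}$ and $a=c+x$, with
$c\in\kk$ and $x\in V$. The characteristic polynomial is $(T-c)^n$, so
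the relations say that the elementary symmetric functions
$e_\ell(x_1,\dots,x_n)$ vanish for $\ell\geq1$. For arbitrary $m$, the
same relations define $G^{(n)}(A_m)$ in \cite[\S2.2]{SS24}. Since
$x_j^2=0$, we have $\ell!\,e_\ell=e_1^\ell$, which gives \eqref{eqn:G}.

From now on, we write $A=A_m$ and $G^{(n)}=G^{(n)}(A_m)$. A subscript
$j$ on a vector of $V$ always denotes its $j$th copy. Put
$R_n=\Sym(V^{\oplus n})$ and $s_n(x)=x_1+\dots+x_n$. Then
$G^{(n)}=R_n/I_n$, where
\[
J_n=(x_j^2\mid x\in V,\ 1\leq j\leq n),\qquad
I_n=J_n+(s_n(x)\mid x\in V).
\]
By polarization, $J_n$ contains $x_jy_j$ for all $x,y\in V$. The linear
part of $G^{(n)}$ is $V^{\oplus n}$ modulo the diagonal. Hence, for
$n\geq2$, the map $x\mapsto x_j$ identifies $V$ with a subspace
$V_j\subset G^{(n)}$.

Eliminating the last copy of $V$ gives $G^{(2)}\simeq A$ and
\begin{equation}\label{eqn:G3}
G^{(3)}\simeq (A\otimes A)/(x\otimes x\mid x\in V)
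=\kk\oplus(V_1\oplus V_2)\oplus{\textstyle\bigwedge^2}V.
\end{equation}
In $G^{(3)}$, we have $x_1y_2=-x_1y_3=x\wedge y$, and every product
$x_iy_j$ is a scalar multiple of $x\wedge y$.

\subsection{Splitting off two factors}
\label{sub:split}

For $n\geq3$ and $v\in V$, consider the assignments
\[
v_j\mapsto v_j\otimes1\quad(j\leq n-2),\qquad
v_{n-1}\mapsto1\otimes v,\qquad v_n\mapsto-1\otimes v.
\]
They kill $s_n(v)$ and each $v_j^2$, so they define a ring homomorphism
\[
\pi\colon G^{(n)}\longrightarrow G^{(n-2)}\otimes A.
\]

\begin{lemma}\label{l:f}
  Let $x,y\in V$ be linearly independent, and define $f_n\in R_n$ by
  \[
  f_1=y_1,\qquad f_2=x_1-x_2,\qquad
  f_n=(x_{n-1}-x_n)f_{n-2}\quad(n\geq3).
  \]
  Then $s_n(x)f_n\in J_n$ for $n\geq1$, and $f_n$ is non-zero in
  $G^{(n)}$ for $n\geq2$.
\end{lemma}

\begin{proof}
  The first claim is clear for $n\leq2$, and follows by induction from
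  \[
  s_n(x)f_n=(x_{n-1}-x_n)\,s_{n-2}(x)f_{n-2}+(x_{n-1}^2-x_n^2)f_{n-2}.
  \]
  For the second, $f_2=2x_1\neq0$ in $G^{(2)}$ and
  $f_3=2\,y\wedge x\neq0$ in $G^{(3)}$. If $n\geq4$, then
  $\pi(f_n)=2f_{n-2}\otimes x$ is non-zero by induction.
\end{proof}

\section{Negative tangents of Galois closures}
\label{sec:tnt}

In this section, $n\geq3$ and $m\geq2$. Let
$\varphi\colon I_n\to G^{(n)}$ be a tangent. Evaluating $\varphi$ on
$x_j^2y_j$ in two ways gives
\begin{equation}\label{eqn:short}
y_j\,\varphi(x_j^2)=x_j\,\varphi(x_jy_j)
\end{equation}
for all $x,y\in V$. If $x$ and $y$ are independent, then
$(x_{n-1}+x_n)f_{n-2}=s_n(x)f_{n-2}-s_{n-2}(x)f_{n-2}$ lies in $I_n$ by
Lemma \ref{l:f}. So, in the same way,
\begin{equation}\label{eqn:long}
f_{n-2}\,\varphi(x_{n-1}^2-x_n^2)
=(x_{n-1}-x_n)\,\varphi\bigl((x_{n-1}+x_n)f_{n-2}\bigr).
\end{equation}
Since $I_n$ is $S_n$-invariant, anything that we prove for all tangents
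of a given degree remains true after permuting the indices. We refer to
this as symmetry.

\subsection{Reduction to a statement about squares}
\label{sub:reduction}

\begin{lemma}\label{l:reduction}
  Suppose that every tangent $\varphi$ of degree $-1$ satisfies
  \begin{equation}\label{eqn:goal}
  \varphi(x_j^2)\in\kk x_j\qquad\text{for all $x\in V$ and all $j$.}
  \end{equation}
  Then $G^{(n)}$ has trivial negative tangents.
\end{lemma}

\begin{proof}
  If $\deg\varphi\leq-2$, then $\varphi$ kills the linear generators of
  $I_n$ and sends quadrics to scalars. Taking $y$ independent of $x$ in
  \eqref{eqn:short} gives $\varphi(x_j^2)=0$, so $\varphi=0$.

  Let $\deg\varphi=-1$, and fix a basis of $V$. The copies of the basis
  vectors are the variables of $R_n$. By \eqref{eqn:goal}, after
  subtracting a linear combination of partial derivatives, we may
  assume that $\varphi(x_j^2)=0$ for all basis vectors $x$ and all $j$.
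  For distinct basis vectors $x$ and $y$, we then have
  \[
  2\varphi(x_jy_j)=\varphi\bigl((x_j+y_j)^2\bigr)
  =-\varphi\bigl((x_j-y_j)^2\bigr).
  \]
  By \eqref{eqn:goal}, this is a scalar multiple of both $x_j+y_j$ and
  $x_j-y_j$, so it is zero. Thus $\varphi(J_n)=0$. For any non-zero
  $x\in V$, Lemma \ref{l:f} now gives
  \[
  \varphi(s_n(x))\,f_n=\varphi(s_n(x)f_n)=0,
  \]
  with $f_n\neq0$ in $G^{(n)}$. As $\varphi(s_n(x))$ is a scalar, it
  vanishes. Hence $\varphi=0$.
\end{proof}

\subsection{The case of at least four factors}
\label{sub:ngeq4}

\begin{proposition}\label{prop:ngeq4}
  For $n\geq4$ and $m\geq2$, every tangent $\varphi$ of degree $-1$
  satisfies \eqref{eqn:goal}.
\end{proposition}

\begin{proof}
  Fix a non-zero $x\in V$, and choose $y$ independent of $x$. Write
  $\varphi(x_1^2)=\sum_j u(j)_j$ with $u(1),\dots,u(n)\in V$. Apply $\pi$
  to \eqref{eqn:short} with $j=1$, and take the component in
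  $G^{(n-2)}\otimes V$. This gives
  \[
  y_1\otimes\bigl(u(n-1)-u(n)\bigr)\in x_1\otimes V.
  \]
  Since $n-2\geq2$, the elements $x_1$ and $y_1$ are independent in
  $G^{(n-2)}$, and so $u(n-1)=u(n)$. By symmetry, $u(2)=\dots=u(n)$.
  Subtracting $s_n(u(n))$, which is zero in $G^{(n)}$, shows that
  $\varphi(x_1^2)\in V_1$. By symmetry again, there are
  $q(1),\dots,q(n)\in V$ with $\varphi(x_j^2)=q(j)_j$.

  Now apply $\pi$ to \eqref{eqn:long}. Since
  $\pi(x_{n-1}-x_n)=2\otimes x$ and $xA=\kk x$, we obtain
  \[
  f_{n-2}\otimes\bigl(q(n-1)+q(n)\bigr)\in G^{(n-2)}\otimes x.
  \]
  By Lemma \ref{l:f}, $f_{n-2}\neq0$ in $G^{(n-2)}$, so
  $q(n-1)+q(n)\in\kk x$. By symmetry, $q(i)+q(j)\in\kk x$ whenever
  $i\neq j$. For distinct $i,j,k$, it follows that
  \begin{equation}\label{eqn:triangle}
  2q(j)=\bigl(q(i)+q(j)\bigr)+\bigl(q(j)+q(k)\bigr)
  -\bigl(q(i)+q(k)\bigr)\in\kk x,
  \end{equation}
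  which proves \eqref{eqn:goal}.
\end{proof}

\subsection{The case of three factors}
\label{sub:n3}

For $n=3$, we take the same two steps, but compute with \eqref{eqn:G3}
in place of $\pi$.

\begin{proposition}\label{prop:n3}
  For $n=3$ and $m\geq3$, every tangent $\varphi$ of degree $-1$
  satisfies \eqref{eqn:goal}.
\end{proposition}

\begin{proof}
  Since $m\geq3$, if $x\wedge y\wedge v=0$ for all $y\in V$, then
  $x\wedge v=0$. We use this twice.

  Let $p(x,y)_2$ be the $V_2$-component of
  $\varphi(x_1y_1)\in V_1\oplus V_2$, so that $p\colon V\times V\to V$ is
  symmetric and bilinear. By \eqref{eqn:short},
  \[
  y\wedge p(x,x)=x\wedge p(x,y)
  \]
  for all $x,y\in V$. Wedging with $x$ and varying $y$ gives
  $x\wedge p(x,x)=0$ for all $x$. The derivative of this identity in
  the direction $y$ is
  \[
  y\wedge p(x,x)+2\,x\wedge p(x,y)=0.
  \]
  Together, the two displays give $3\,y\wedge p(x,x)=0$ for all $y$, so
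  $p(x,x)=0$. Thus $\varphi(x_1^2)\in V_1$.

  Fix $x\neq0$. By symmetry, we may write $\varphi(x_j^2)=q(j)_j$ with
  $q(j)\in V$. As $f_1=y_1$, equation \eqref{eqn:long} gives
  \[
  y\wedge\bigl(q(2)+q(3)\bigr)\in x\wedge V
  \]
  for all $y\notin\kk x$. Wedging with $x$ and varying $y$ gives
  $q(2)+q(3)\in\kk x$. Symmetry and \eqref{eqn:triangle} complete the
  proof.
\end{proof}

\section{The classification: Theorem \ref{thm:higher}}
\label{sec:classification}

\subsection{The smoothable cases}
\label{sub:smoothable}

For the pairs not listed in Theorem \ref{thm:higher}, we realize
$G^{(n)}$ as the associated graded ring of a finite set of points. This
is a standard device; see, for example, \cite{GP}.

\begin{proposition}\label{prop:smoothable}
  Let $n\geq2$. If $n=2$, or $(n,m)=(3,2)$, or $m=1$, then $G^{(n)}$ is
  smoothable.
\end{proposition}

\begin{proof}
  Let each of $P_1,\dots,P_n\subset V^*$ consist of $m+1$ affinely
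  independent points, and let
  \[
  X=\{(p_1,\dots,p_n)\in P_1\times\dots\times P_n\mid p_1+\dots+p_n=0\}.
  \]
  The top-degree forms of the polynomials vanishing on $X$ span an
  ideal $I'\subset R_n$ of colength $|X|$, which defines the flat limit
  of $tX$ as $t\to0$; see \cite[Theorem 15.17]{Eisenbud}. Each $s_n(x)$
  vanishes on $X$. Also, every function on $P_j$ is the restriction of
  an affine-linear function, so $x_j^2\in I'$. Hence $I_n\subset I'$,
  and it suffices to choose the $P_j$ so that $|X|\geq d(n,m)$.

  If $n=2$, take $P_2=-P_1$. Then $|X|=m+1=d(2,m)$.

  If $(n,m)=(3,2)$, take each $P_j$ to be $\{a,b,-a-b\}$, for a basis
  $a,b$ of $V^*$. The six orderings of this set lie in $X$, and
  $d(3,2)=6$ by \eqref{eqn:G3}.

  If $m=1$, let $r=\lfloor n/2\rfloor$ and take each $P_j$ to be
  $\{-r,n-r\}\subset\kk$. Then $|X|=\binom nr$. To find $d(n,1)$, we use
  the classical $\mathfrak{sl}_2$-action on the Boolean lattice, cf.\
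  \cite{Proctor}. View $A=\kk\oplus\kk x$ as the standard representation
  of $\mathfrak{sl}_2$, with multiplication by $x$ as raising operator.
  Then $G^{(n)}$ is the cokernel of the raising operator on
  $A^{\otimes n}$. Each irreducible summand contributes one dimension to
  this cokernel, and one to the weight space of weight
  $2r-n\in\{0,-1\}$. That weight space is the degree $r$ part of
  $A^{\otimes n}$, so $d(n,1)=\binom nr$.
\end{proof}

\subsection{Proof of the two theorems}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:higher}]
  The algebra $G^{(1)}=\kk$ has $T^1=0$. In cases \ref{case3} and
  \ref{case4}, Lemma \ref{l:reduction} and Propositions \ref{prop:n3}
  and \ref{prop:ngeq4} show that $G^{(n)}$ has trivial negative
  tangents. This property does not depend on the presentation, so
  Theorem \ref{thm:J} applies to the embedding in $\bbA^{m(n-1)}$, and
  all components through $G^{(n)}$ are elementary. Theorem
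  \ref{thm:main} is the case $m=n-1$ of \ref{case4}.

  For all other pairs, $G^{(n)}$ is smoothable by Proposition
  \ref{prop:smoothable}, and $d(n,m)>1$. It therefore lies on a
  component that is not elementary. By Theorem \ref{thm:J}, it does not
  have trivial negative tangents.
\end{proof}

\end{document}
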